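\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\op}{\operatorname{op}}

\begin{document}

\title[Nondegenerate potentials and the ground field]{Nondegenerate potentials and the transcendence degree of the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20, Secondary 13F60, 16G10}
\keywords{Quiver, species, potential, mutation, nondegeneracy, transcendence degree}

\begin{abstract}
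Derksen, Weyman and Zelevinsky proved that over an uncountable field every 2-acyclic quiver carries a nondegenerate potential. We determine all the fields over which this conclusion holds: they are the fields of infinite transcendence degree over their prime field. In particular, there is a quiver on which every potential with coefficients in $\overline{\Q}$, or in the algebraic closure of a finite field, is degenerate. The same classification holds for strongly primitive species, and it answers in the negative the question of Labardini-Fragoso and Zelevinsky on nondegenerate potentials over finite fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quivers with potentials (QPs) and their mutations were introduced by H. Derksen, J. Weyman and A. Zelevinsky in \cite{DWZ1}. They are the basis of several representation-theoretic treatments of skew-symmetric cluster algebras (e.g. \cite{DWZ2,Nagao,Plamondon}). Each of these starts by choosing a \emph{nondegenerate} potential, that is, one for which no sequence of mutations ever produces an oriented 2-cycle. By \cite[Corollary 7.4]{DWZ1}, such a choice is possible for every 2-acyclic quiver when the ground field is uncountable.

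The proof, however, consists in avoiding countably many hypersurfaces at once. It gives no such potential over $\Q$, over $\overline{\Q}$, or over a finite field. D. Labardini-Fragoso and A. Zelevinsky met the same difficulty when they extended the theory to strongly primitive species \cite{LZ}. Over $p$-adic fields they obtained nondegenerate potentials. Over finite fields they could treat one mutation sequence at a time, enlarging the field according to the sequence, and they asked whether some finite enlargement always supports a nondegenerate potential \cite[Question 9.6]{LZ}.

In this paper we decide the existence problem over every field. Our main result, Theorem \ref{thm:classification}, is the following.
\begin{quote}
\emph{Every 2-acyclic quiver admits a nondegenerate potential over a field $K$ if and only if $K$ has infinite transcendence degree over its prime field.}
\end{quote}
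The ``if'' part is an easy consequence of \cite{DWZ1}, and the substance lies in the converse. For each $d\geq 0$ we construct a quiver, with a number of vertices at most linear in $d$, that has no nondegenerate potential over any field of transcendence degree at most $d$. The quiver does not depend on the characteristic, and potentials are allowed to be infinite sums. The same classification holds for strongly primitive species, so the answer to \cite[Question 9.6]{LZ} is negative (Theorem \ref{thm:species}).

The idea is to make mutations do arithmetic. Certain ratios $x_1,\ldots,x_n$ of coefficients of a potential are invariant under right-equivalence, and are non-zero if the potential is nondegenerate. We build a quiver with sequences of mutations and relabelings that return to the same quiver and act on these ratios by
$$
x_i\mapsto x_i\pm1,\qquad x_i\mapsto x_i\pm x_j,\qquad x_i\mapsto x_i\pm x_jx_l,\qquad x_i\mapsto x_i\pm x_j^{-1}.
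$$
If $n$ is large compared with the transcendence degree, some composition of these operations makes one of the $x_i$ vanish.

The paper is organized as follows. Section \ref{sec:conventions} lists the facts on QPs that we use. In Section \ref{sec:periods} we define the ratios just mentioned, which we call \emph{periods}, and follow them through a mutation. In Section \ref{sec:links} we introduce \emph{links}. A link carries periods from one quiver to another by mutating inside a larger quiver. In Section \ref{sec:arithmetic} we show that links can perform the operations $x\mapsto 1-x$, $x\mapsto 1/x$ and $(x,y)\mapsto(x/y,y)$.

A link changes the larger quiver, so it cannot be iterated. Section \ref{sec:mirrors} removes this obstacle. There we consider \emph{mirrors}, in which one mutates, exchanges two vertices having the same neighbors, and mutates back. A mirror survives the addition of new vertices as long as one vector stays in the kernel of the exchange matrix. This condition is linear, which allows us to conjugate mirrors by links and to install any finite number of them in one quiver.

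Section \ref{sec:stable} contains the field theory, and is independent of the preceding sections. The main theorems are proved in Section \ref{sec:nondegeneracy}. Earlier work, and the sources of several of our tools, are discussed in Section \ref{sec:other}.

\section{Conventions}\label{sec:conventions}

All quivers are finite and have no loops. They are also 2-acyclic, except for premutations and their subquivers, and in Lemmas \ref{lemma:faces}(1) and \ref{lemma:schur}. We identify a 2-acyclic quiver on a vertex set $V$ with the skew-symmetric form $\omega$ on $\Z^V=\bigoplus_{v\in V}\Z e_v$ given by
$$
\omega_{ij}=\omega(e_i,e_j)=\#\{\text{arrows } i\to j\}-\#\{\text{arrows } j\to i\}.
$$
The notation $P\subseteq Q$ always means that $P$ is a \emph{full} subquiver of $Q$. Paths are written from left to right, and $(v_1\,v_2\,\cdots\,v_m)$ stands for the cycle $v_1\to v_2\to\cdots\to v_m\to v_1$.

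Let $K$ be any field. A \emph{potential} on $Q$ is a possibly infinite $K$-linear combination of cycles, taken up to rotation. A \emph{right-equivalence} is an isomorphism of complete path algebras that fixes the vertices and carries one potential to the other. If $\varphi$ is a right-equivalence and $\alpha$ is the only arrow from its tail to its head, then
\begin{equation}\label{eq:lambda}
\varphi(\alpha)=\lambda_\alpha\alpha+(\text{longer paths}),\qquad\lambda_\alpha\in K^\times .
\end{equation}
For a path or cycle $u$ made of such arrows, $\lambda(u)$ denotes the product of the $\lambda_\alpha$ over the arrows of $u$.

The \emph{premutation} $(\widetilde Q,\widetilde S)$ of $(Q,S)$ at a vertex $k$ is obtained by adding an arrow $[\alpha\beta]:i\to j$ for each path $i\overset{\alpha}{\to}k\overset{\beta}{\to}j$, reversing the arrows at $k$, and setting
$$
\widetilde S=[S]+\sum_{\alpha,\beta}[\alpha\beta]\beta^*\alpha^* .
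$$
Here $[S]$ results from substituting $[\alpha\beta]$ for each passage $\alpha\beta$ through $k$. The premutation is right-equivalent to the direct sum of a trivial QP and a reduced QP, and the latter is the \emph{mutation} $\mu_k(Q,S)$ \cite[Sections 4 and 5]{DWZ1}. We use two standard facts, valid over every field.
\begin{itemize}
\item Mutation is well defined and involutive on right-equivalence classes \cite[Section 5]{DWZ1}. So, if $S$ is nondegenerate and $\mu$ is a sequence of mutations, then $\mu S$ is a nondegenerate potential on the mutated quiver $\mu Q$. The reversed sequence $\mu^{-1}$ recovers $S$ up to right-equivalence.
\item Restriction to $P\subseteq Q$, which discards all paths not contained in $P$, takes right-equivalences to right-equivalences. It commutes with mutation at the vertices of $P$, and it preserves nondegeneracy \cite[Section 11]{LZ}.
\end{itemize}

\section{Faces and periods}\label{sec:periods}

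\begin{defi}
A \emph{face} of $Q$ is a full subquiver $C$ which is an oriented cycle of length at least $3$. Thus a face has neither chords nor multiple arrows. We write $S(C)$ for the coefficient of this cycle in a potential $S$.
\end{defi}

\begin{lemma}\label{lemma:faces} Let $C$ be a face of $Q$.
\begin{enumerate}
\item A right-equivalence multiplies $S(C)$ by $\lambda(C)$.
\item If $S$ is nondegenerate, then $S(C)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By restriction we may suppose that $Q=C$. Then $C$ is the only shortest cycle, and (1) follows from \eqref{eq:lambda}. For (2) we use induction on the length. If $C$ is a triangle and $S(C)=0$, then any premutation is already reduced and contains a 2-cycle. If $C$ is longer, then any premutation is 2-acyclic and has a shorter face with coefficient $S(C)$.
\end{proof}

\begin{defi}
A \emph{chain} is a formal integer combination $z=\sum n_CC$ of faces. Its \emph{boundary} is $\partial z=\sum n_C\sum_{\alpha\in C}\alpha$, an element of the free abelian group on the arrows. The chain is \emph{closed} if $\partial z=0$. The \emph{period} of a nondegenerate potential $S$ along a closed chain $z$ is
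$$
S(z)=\prod_C S(C)^{n_C}\in K^\times .
$$
\end{defi}

By Lemma \ref{lemma:faces}, periods are well defined, non-zero, and invariant under right-equivalence. The next lemma controls the deletion of a 2-cycle.

\begin{lemma}\label{lemma:schur}
Consider a quiver consisting of two vertices $i,j$, paths $u_0,u_1,\ldots$ from $i$ to $j$, and paths $v_0,v_1,\ldots$ from $j$ to $i$. Suppose that these paths have no repeated vertices and meet only at $i$ and $j$, that $u_0$ and $v_0$ are arrows, and that the other paths have length at least $2$. Given a potential, let $M_{st}$ be the coefficient of $u_sv_t$. The condition $M_{00}\neq0$ is invariant under right-equivalence. When it holds, a right-equivalence multiplies
$$
M^\flat_{st}=M_{st}-M_{s0}M_{0t}/M_{00}\qquad(s,t\geq1)
$$
by $\lambda(u_s)\lambda(v_t)$.
\end{lemma}

\begin{proof}
Give degree $1$ to the arrows with tail $i$, and degree $0$ to the others. Every cycle has positive degree, and the cycles of degree $1$ are the $u_sv_t$.

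An arrow $\alpha\neq u_0,v_0$ is either the only arrow leaving its tail or the only arrow entering its head. Hence every other path parallel to $\alpha$ consists of $\alpha$ and a cycle, and has larger degree. The paths parallel to $u_0$ have larger degree than $u_0$, except for the $u_s$, which have the same degree. The same holds for $v_0$ and the $v_t$.

It follows that a right-equivalence changes the matrix $M$ by multiplying row $s$ by $\lambda(u_s)$, multiplying column $t$ by $\lambda(v_t)$, and adding multiples of row $0$ and column $0$ to the other rows and columns. The additions do not change $M_{00}$ or $M^\flat$.
\end{proof}

Fix a vertex $k$ of $Q$. We single out three types of faces $C$.
\begin{itemize}
\item[(Type 0)] $k\notin C$, and $C$ does not contain both an in-neighbor and an out-neighbor of $k$. Then $C$ is also a face of $\mu_kQ$.
\item[(Type 1)] $C=(\cdots i\,k\,j\cdots)$ has length at least $4$. Then $C^-=(\cdots i\,j\cdots)$ and $\Delta_C=(i\,j\,k)$ are faces of $\mu_kQ$.
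\item[(Type 2)] $k\notin C$, there are exactly two arrows between $k$ and $C$, these have the form $i\to k\to j$, and $C=(\cdots j\,i\cdots)$. Then $T_C=(i\,k\,j)$ is a face of $Q$, and $C^+=(\cdots j\,k\,i\cdots)$ is a face of $\mu_kQ$.
\end{itemize}

\begin{defi}
The vertex $k$ is \emph{admissible} for a closed chain $z=\sum n_CC$ if each face occurring in $z$ and not containing $k$ is of type 0 or of type 2.
\end{defi}

Suppose $k$ is admissible, and let $T=(i\,k\,j)$ be a triangular face. Any face of $z$ other than $T$ that contains the arrow $j\to i$ is a face $C$ of type 2 with $T_C=T$. Since this arrow does not occur in $\partial z$, we can write
\begin{equation}\label{eq:z}
z=\sum_{\text{type }0}n_CC+\sum_{\text{type }1}n_CC+\sum_{\text{type }2}n_C(C-T_C).
\end{equation}
We define
\begin{equation}\label{eq:mu-z}
\mu_kz=\sum_{\text{type }0}n_CC+\sum_{\text{type }1}n_C(C^--\Delta_C)+\sum_{\text{type }2}n_CC^+ .
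\end{equation}

\begin{prop}\label{prop:transport}
If $k$ is admissible for $z$, then $\mu_kz$ is closed, and every nondegenerate potential $S$ satisfies
$$
(\mu_kS)(\mu_kz)=(-1)^{\varepsilon}S(z),\qquad\text{where }\ \varepsilon=\sum_{\text{type }2}n_C .
$$
\end{prop}

\begin{proof}
The boundary of each summand of \eqref{eq:mu-z} is obtained from that of the corresponding summand of \eqref{eq:z} by replacing every arrow $\alpha$ incident to $k$ with $-\alpha^*$. So $\mu_kz$ is closed.

Fix one right-equivalence $\varphi$ from the premutation $(\widetilde Q,\widetilde S)$ to the direct sum of $(\mu_kQ,S')$ and a trivial QP. Thus $S'$ represents $\mu_kS$. All the scalars $\lambda_\alpha$ below refer to this $\varphi$; they do not change when $\varphi$ is restricted to a full subquiver.

The faces $C$ of type 0, and the faces $C^-$ and $\Delta_C$ for $C$ of type 1, are already faces of $\widetilde Q$. Their coefficients in $\widetilde S$ are $S(C)$, $S(C)$ and $1$. Lemma \ref{lemma:faces}(1) gives, respectively,
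$$
S'(C)=\lambda(C)S(C),\qquad S'(C^-)=\lambda(C^-)S(C),\qquad S'(\Delta_C)=\lambda(\Delta_C).
$$

Let $C$ be of type 2. The restriction of $\widetilde Q$ to $C\cup\{k\}$ is as in Lemma \ref{lemma:schur}. Here $u_0$ is the composite arrow $i\to j$, $u_1$ is the path from $i$ to $j$ in $C$, $v_0$ is the arrow $j\to i$, and $v_1$ is the path $j\to k\to i$. For $\widetilde S$ we have $M_{00}=S(T_C)\neq0$, $M_{01}=1$, $M_{10}=S(C)$ and $M_{11}=0$. After applying $\varphi$ we have $M_{01}=M_{10}=0$ and $M_{11}=S'(C^+)$, because $u_0$ and $v_0$ belong to the trivial summand. Therefore
$$
S'(C^+)=-\lambda(C^+)\,S(C)/S(T_C).
$$
Now multiply these formulas with the exponents in \eqref{eq:mu-z}. The factors $\lambda_\alpha$ cancel because $\mu_kz$ is closed.
\end{proof}

In every application of Proposition \ref{prop:transport} below we will have $\varepsilon=0$.

\begin{ex}\label{ex:theta}
The following quiver $\Theta$ will be used throughout.
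$$
\xymatrix@R=7pt@C=45pt{
 & b \ar[ddr] & \\
 & c \ar[dr] & \\
p \ar[uur]\ar[ur] & & q \ar[dl]\ar[ddl] \\
 & a_+ \ar[ul] & \\
 & a_- \ar[uul] & }
$$
If $Y$ is an expression involving the letter $a$, and possibly a letter $s$, we write $\langle Y\rangle$ for $Y$ with $a_+,s_+$ substituted, minus $Y$ with $a_-,s_-$ substituted. The chain
$$
\theta=\big\langle(p\,b\,q\,a)-(p\,c\,q\,a)\big\rangle
$$
is closed. Its four faces are of type 1 for $p$, and
\begin{equation}\label{eq:octahedron}
\mu_p\theta=\big\langle(a\,b\,q)-(a\,b\,p)-(a\,c\,q)+(a\,c\,p)\big\rangle .
\end{equation}
In \eqref{eq:octahedron} the faces through $p$ are of type 2 for $q$. The quiver $\mu_q\mu_p\Theta$ is the opposite quiver $\Theta^{\op}$, and
\begin{equation}\label{eq:hubs}
\mu_q\mu_p\theta=\big\langle-(a\,q\,b\,p)+(a\,q\,c\,p)\big\rangle=-\theta^{\op}.
\end{equation}
Hence $(\mu_q\mu_pS)(\theta^{\op})=S(\theta)^{-1}$.
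\end{ex}

\section{Links}\label{sec:links}

\begin{defi}
A \emph{marked quiver} $(P,\z)$ is a quiver with a tuple $\z=(z_1,\ldots,z_n)$ of closed chains. The faces occurring in these chains are its \emph{marked faces}. If $P\subseteq Q$ and $S$ is a nondegenerate potential on $Q$, we write $S(\z)=(S(z_1),\ldots,S(z_n))$.
\end{defi}

By a \emph{transformation} we mean a rule that gives, for each field $K$, an injective map from a subset of $K^n$ to $K^n$. Transformations are composed and inverted as partially defined maps.

\begin{defi}
A \emph{link} from $(P,\z)$ to $(P',\z')$ consists of a quiver $Q$, a mutation sequence $\mu$, and embeddings $P\subseteq Q$ and $P'\subseteq\mu Q$. It \emph{realizes} a transformation $h$ if, for every field and every nondegenerate potential $S$ on $Q$, the tuple $S(\z)$ is in the domain of $h$ and
$$
(\mu S)(\z')=h(S(\z)).
$$
We write $(P,\z)\sim(P',\z')$ if some link realizes the identity.
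\end{defi}

\begin{lemma}\label{lemma:compose}
Links can be inverted and composed, and the transformations they realize are inverted and composed accordingly. In particular, $\sim$ is an equivalence relation.
\end{lemma}

\begin{proof}
The inverse of $(Q,\mu)$ is $(\mu Q,\mu^{-1})$. Let $(Q',\mu')$ be a link from $(P',\z')$ to $(P'',\z'')$. Glue $\mu Q$ and $Q'$ along $P'$, with no further arrows, and call the result $R$. Then $P\subseteq Q\subseteq\mu^{-1}R$ and $P''\subseteq\mu'Q'\subseteq\mu'R$. Since restriction commutes with mutation, $(\mu^{-1}R,\mu'\mu)$ realizes the composite transformation.
\end{proof}

We may also take the disjoint union of a link with a further marked quiver. The periods of the latter are then left unchanged.

\begin{lemma}\label{lemma:moves}
Each of the following operations preserves the $\sim$-class of a marked quiver.
\begin{itemize}
\item[(a)] Deleting a vertex that lies on no marked face.
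\item[(b)] Mutating at a vertex that is admissible, with $\varepsilon=0$, for all the chains.
\item[(c)] Changing the arrows between two vertices $u,v$ that lie on no common marked face.
\item[(d)] Given a vertex $v$ and a set $O$ of out-neighbors of $v$, adding a vertex $w$ and an arrow $v\to w$, and moving to $w$ the tails of all arrows from $v$ to $O$. The vertex $w$ is inserted into each marked face that used one of these arrows.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the empty mutation sequence. Part (b) is Proposition \ref{prop:transport}. For (c), add a vertex $k$ with arrows $u\to k\to v$, mutate at $k$, and delete $k$. All marked faces are of type 0, and the only effect is to increase $\omega_{uv}$ by $1$. Repeat this, with $u$ and $v$ interchanged if necessary.

In (d), a face using an arrow from $v$ to $O$ contains just one vertex of $O$, so it remains a face when $w$ is inserted. Any other face does not contain both $v$ and a vertex of $O$, so it is unaffected. The new chains are closed, since the coefficient of $v\to w$ in their boundaries is the sum of the coefficients of the arrows $w\to o$, $o\in O$.

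The faces of the first kind are of type 1 for $w$, and the others are of type 0. After mutation at $w$, the coefficient of a triangle $(v\,o\,w)$ in any of the chains is minus the coefficient of $w\to o$ in its boundary before the mutation, which is $0$. So mutating at $w$ and deleting $w$ gives back the original marked quiver.
\end{proof}

When (d) is applied to a single arrow, we say that $w$ \emph{subdivides} that arrow.

\begin{defi}
Let $P$ be a quiver with one closed chain $z$, and let $X$ be a set of vertices. The \emph{double} $D(P,z,X)$ is obtained by gluing two copies $P_1,P_2$ of $P$ along the full subquiver on $X$, with no arrows between $P_1\setminus X$ and $P_2\setminus X$. It is marked by the two copies $(z_1,z_2)$ of $z$.
\end{defi}

\begin{lemma}\label{lemma:double}\
\begin{enumerate}
\item If $k\in X$ is admissible for $z$, with $\varepsilon=0$, then $D(P,z,X)\sim D(\mu_kP,\mu_kz,X)$.
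\item If the full subquiver on $X$ is acyclic, then $D(P,z,X)\sim D(P,z,\varnothing)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the double, $k$ is admissible for $z_1$ and $z_2$. Mutation at $k$ produces $D(\mu_kP,\mu_kz,X)$, possibly with extra arrows between $P_1\setminus X$ and $P_2\setminus X$. These are removed by Lemma \ref{lemma:moves}(c).

(2) Choose $v\in X$ with no out-neighbor in $X$. By induction it is enough to show that $D(P,z,X)\sim D(P,z,X\setminus\{v\})$. For $i=1,2$, apply Lemma \ref{lemma:moves}(d) to the set of out-neighbors of $v$ in $P_i$, and call the new vertex $w_i$. Now the out-neighbors of $v$ are $w_1$ and $w_2$. A face of $z_i$ through $v$ has the form $(\cdots u\,v\,w_i\cdots)$ and is of type 1 for $v$. The other marked faces avoid $w_1$ and $w_2$, so they are of type 0.

Mutate at $v$. The triangles $(u\,w_i\,v)$ cancel from $\mu_vz_i$, because $u\to v$ does not occur in $\partial z_i$. So $v$ can be deleted. Each arrow $u\to v$ has been replaced by two arrows $u\to w_1$ and $u\to w_2$. Use Lemma \ref{lemma:moves}(c) to remove the arrows from $P_1\setminus X$ to $w_2$, and those from $P_2\setminus X$ to $w_1$. What remains is $D(P,z,X\setminus\{v\})$, with $w_i$ as the copy of $v$ in $P_i$.
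\end{proof}

\section{Arithmetic with periods}\label{sec:arithmetic}

Let $\Theta^n$ be the disjoint union of $n$ copies of the quiver $\Theta$ from Example \ref{ex:theta}, marked by the $n$ copies of $\theta$. We denote its periods by $x_1,\ldots,x_n$.

\begin{lemma}\label{lemma:pivot}
The transposition $\tau$ of the vertices $b$ and $a_+$ is an isomorphism from $\mu_{a_+}\mu_b\Theta$ to $\Theta$. Every nondegenerate potential $S$ on $\Theta$ satisfies
$$
(\tau\mu_{a_+}\mu_bS)(\theta)=1-S(\theta).
$$
In particular, $S(\theta)\neq1$.
\end{lemma}

\begin{proof}
Mutation at $b$ reverses the path through $b$ and creates an arrow $u_0:p\to q$; no reduction is needed. Premutation at $a_+$ then reverses the path through $a_+$ and creates an arrow $v_0:q\to p$. Deleting $u_0$ and $v_0$ gives the first claim.

We apply Lemma \ref{lemma:schur}, with $u_1,u_2$ the paths from $p$ to $q$ through $a_+,c$, and $v_1,v_2$ the paths from $q$ to $p$ through $b,a_-$. Put $\beta_\pm=S(p\,b\,q\,a_\pm)$ and $\gamma_\pm=S(p\,c\,q\,a_\pm)$. Then
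$$
M=\begin{pmatrix}\beta_+&1&\beta_-\\1&0&0\\ \gamma_+&0&\gamma_-\end{pmatrix},\qquad
M^\flat=-\frac1{\beta_+}\begin{pmatrix}1&\beta_-\\ \gamma_+&\beta_-\gamma_+-\beta_+\gamma_-\end{pmatrix}.
$$
After the trivial part is split off, $M_{s0}=M_{0t}=0$ for $s,t\geq1$. So the coefficients of the four faces in the reduced part form the matrix $M^\flat$, up to rescaling of rows and columns. The new period is therefore
$$
\frac{M^\flat_{11}M^\flat_{22}}{M^\flat_{12}M^\flat_{21}}=1-\frac{\beta_+\gamma_-}{\beta_-\gamma_+}=1-S(\theta).
$$
This is non-zero, like every period.
\end{proof}

Let $\Psi=D(\Theta,\theta,\{p,q,c,a_+,a_-\})$. This quiver has three paths of length $2$ from $p$ to $q$, through $b_1$, $b_2$ and $c$. It is marked by the chains $\theta_i=\langle(p\,b_i\,q\,a)-(p\,c\,q\,a)\rangle$ for $i=1,2$. The two chains share two faces, but they can be pulled apart.

\begin{prop}\label{prop:unzip}
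We have $\Psi\sim\Theta^2$.
\end{prop}

\begin{proof}
Start with $(\Theta,\theta)$ and $X=\{p,q,c,a_+,a_-\}$. We perform five steps, after which the subquiver on $X$ will be acyclic.

\textbf{Step 1:} Mutate at $p$. The chain becomes \eqref{eq:octahedron}.

\textbf{Step 2:} Subdivide $a_\pm\to b$ by $s_\pm$, subdivide $b\to q$ by $t$, and subdivide $b\to p$ by $u$. The new vertices are not put in $X$. The chain becomes
$$
\big\langle(a\,s\,b\,t\,q)-(a\,s\,b\,u\,p)-(a\,c\,q)+(a\,c\,p)\big\rangle .
$$

\textbf{Step 3:} Mutate at $q$, whose in-neighbors are $t,c$ and whose out-neighbors are $a_\pm$. The first face in the last display is of type 1 and the second is of type 0. The fourth is of type 2, and its triangle $T_C$ is the third. The chain becomes
$$
\big\langle(a\,s\,b\,t)-(t\,a\,q)-(a\,s\,b\,u\,p)+(a\,q\,c\,p)\big\rangle .
$$

\textbf{Step 4:} Mutate at $c$, whose only arrows are $q\to c\to p$. The fourth face is of type 1 and the others are of type 0. The two copies of the triangle $(q\,p\,c)$ cancel, so we can delete $c$ from the quiver and from $X$. The chain becomes
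$$
\big\langle(a\,s\,b\,t)-(t\,a\,q)-(a\,s\,b\,u\,p)+(a\,q\,p)\big\rangle .
$$

\textbf{Step 5:} Mutate at $p$, whose in-neighbors are $u,q$ and whose out-neighbors are $a_\pm$. The first face is of type 0 and the third is of type 1. The second is of type 2, and its triangle is the fourth. The chain becomes
$$
z=\big\langle(a\,s\,b\,t)-(t\,a\,p\,q)-(a\,s\,b\,u)+(u\,a\,p)\big\rangle .
$$

After each step, the arrows of the quiver are exactly those of the faces in the chain. Call the last quiver $P$. By Lemma \ref{lemma:moves} we have $(P,z)\sim(\Theta,\theta)$.

The five steps can also be carried out on the double. For the mutations this is Lemma \ref{lemma:double}(1), since they all take place in $X$. Each arrow subdivided in Step 2 has the endpoint $b\notin X$, so its two copies are distinct and can be subdivided separately. Hence $\Psi\sim D(P,z,X)$, where now $X=\{a_+,a_-,p,q\}$. The only arrows of $P$ inside $X$ are $a_\pm\to p\to q$. Lemma \ref{lemma:double}(2) gives $\Psi\sim D(P,z,\varnothing)$. This is the disjoint union of two copies of $(P,z)$, so it is equivalent to $\Theta^2$.
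\end{proof}

\begin{thm}\label{thm:arithmetic}
For $i\neq j$, each of the transformations
$$
x_i\mapsto1-x_i,\qquad x_i\mapsto1/x_i,\qquad x_i\mapsto x_i/x_j,
$$
with the other coordinates fixed, is realized by a link from $\Theta^n$ to itself.
\end{thm}

\begin{proof}
The first is given by Lemma \ref{lemma:pivot}. The second is given by the automorphism of $\Theta$ that exchanges $b$ and $c$, since it sends $\theta$ to $-\theta$.

The automorphism of the quiver $\Psi$ that exchanges $b_2$ and $c$ sends $(\theta_1,\theta_2)$ to $(\theta_1-\theta_2,-\theta_2)$. By Proposition \ref{prop:unzip} and Lemma \ref{lemma:compose}, some link from $\Theta^2$ to itself realizes $(x_1,x_2)\mapsto(x_1/x_2,1/x_2)$. Compose it with the inversion of the second coordinate.
\end{proof}

\section{Mirrors}\label{sec:mirrors}

A \emph{kernel vector} of a quiver $Q$ on $V$ is a vector $r\in\Z^V$ with $\omega(e_i,r)=0$ for all $i$. Write $[y]_+=\max(y,0)$. For a kernel vector $r$ and a vertex $k$, put
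$$
\sigma=\sum_j[\omega_{jk}]_+r_j=\sum_j[\omega_{kj}]_+r_j ,
$$
and let $\mu_kr$ be obtained from $r$ by replacing $r_k$ with $\sigma-r_k$.

\begin{lemma}\label{lemma:kernel}
The vector $\mu_kr$ is a kernel vector of $\mu_kQ$, and $\mu_k\mu_kr=r$.
\end{lemma}

\begin{proof}
Let $\omega'$ be the form of $\mu_kQ$. Row $k$ only changes sign, so it annihilates $\mu_kr$, and $\sigma$ is unchanged. For $i,j\neq k$ we have $\omega'_{ij}=\omega_{ij}+[\omega_{ik}]_+[\omega_{kj}]_+-[\omega_{ki}]_+[\omega_{jk}]_+$. Hence
$\sum_{j\neq k}\omega'_{ij}r_j=-\omega_{ik}r_k+\omega_{ik}\sigma=-\omega'_{ik}(\sigma-r_k)$.
\end{proof}

Two distinct vertices $v,v'$ are \emph{twins} if $e_v-e_{v'}$ is a kernel vector. Their transposition is then an automorphism of the quiver, so it takes nondegenerate potentials to nondegenerate potentials. The way parallel arrows are matched is irrelevant up to right-equivalence.

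\begin{defi}\label{def:mirror}
Let $(P,\z)$ be a marked quiver and $f$ a transformation. A \emph{mirror for $f$ on $(P,\z)$} consists of a quiver $R\supseteq P$, a mutation sequence $\nu$, and twins $v,v'$ of $\nu R$, subject to two conditions.
\begin{enumerate}
\item Let $\tau$ be the transposition of $v$ and $v'$. For every field and every nondegenerate potential $S$ on $R$, the tuple $S(\z)$ is in the domain of $f$ and
$$
(\nu^{-1}\tau\nu S)(\z)=f(S(\z)).
$$
\item The kernel vector $r=\nu^{-1}(e_v-e_{v'})$ of $R$ satisfies $r_g=1$ for some vertex $g\notin P$.
\end{enumerate}
We call $r$ the \emph{root} of the mirror, and $g$ a \emph{spare vertex}.
\end{defi}

Note that $\nu^{-1}\tau\nu S$ is a nondegenerate potential on the \emph{same} quiver $R$. The spare vertex is what makes the following lemma possible.

\begin{lemma}[Gluing of mirrors]\label{lemma:gluing}
Let $(R_i,\nu_i)$ be a mirror for $f_i$ on $(P,\z)$, for $1\leq i\leq m$, and let $R_0\supseteq P$ be any quiver. Suppose that the vertex sets $V_0,\ldots,V_m$ of these quivers pairwise meet exactly in $P$. Then there is a quiver $R$ on $V=\bigcup_iV_i$ such that $R_i\subseteq R$ for all $i\geq0$, and $(R,\nu_i)$ is a mirror for $f_i$ for all $i\geq1$. The roots and the spare vertices are unchanged.
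\end{lemma}

\begin{proof}
Let $r^i\in\Z^{V_i}\subseteq\Z^V$ be the root of the $i$th mirror, and $g_i$ a spare vertex. Let $\omega^0$ be the form of the quiver obtained by gluing all the $R_i$ along $P$, with no further arrows. Define an endomorphism $\pi$ of $\Z^V$ by
$$
\pi(e_{g_i})=e_{g_i}-r^i,\qquad \pi(e_w)=e_w\quad\text{for }w\notin\{g_1,\ldots,g_m\},
$$
and let $R$ be the quiver with form $\omega(y,y')=\omega^0(\pi y,\pi y')$.

The vertex $g_j$ does not belong to $V_i$ for $j\neq i$. Thus $\pi$ is the identity on $\Z^{V_0}$, and $\pi(y)=y-y_{g_i}r^i$ for $y\in\Z^{V_i}$ and $i\geq1$. Since $r^i$ is a kernel vector of $R_i$, the forms $\omega$ and $\omega^0$ agree on each $\Z^{V_i}$. So $R_i\subseteq R$. Moreover $\pi(r^i)=0$, so $r^i$ is a kernel vector of $R$.

The sequence $\nu_i$ mutates only inside $V_i$, and $r^i$ vanishes outside $V_i$. So $\nu_ir^i$ is the same vector whether it is computed in $R_i$ or in $R$. By Lemma \ref{lemma:kernel}, the twins of $\nu_iR_i$ are twins in $\nu_iR$. Condition (1) of Definition \ref{def:mirror} follows by restricting potentials to $R_i$.
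\end{proof}

\begin{prop}\label{prop:conjugate}
Suppose that a link from $(P',\z')$ to $(P,\z)$ realizes $h$, and that there is a mirror for $f$ on $(P,\z)$. Then there is a mirror for $h^{-1}fh$ on $(P',\z')$.
\end{prop}

\begin{proof}
Let $(Q,\mu)$ be the link. Lemma \ref{lemma:gluing}, with $R_0=\mu Q$ and $m=1$, gives a mirror $(R,\nu)$ for $f$ with $\mu Q\subseteq R$ and with a spare vertex $g$ outside $\mu Q$. We claim that $(\mu^{-1}R,\nu\mu)$ is the required mirror.

We have $P'\subseteq Q\subseteq\mu^{-1}R$. The new root still has coordinate $1$ at $g$, because $\mu$ does not mutate at $g$. Let $S$ be a nondegenerate potential on $\mu^{-1}R$, and put $S'=\mu^{-1}\nu^{-1}\tau\nu\mu S$. Applying the link to the restrictions of $S'$ and $S$ to $Q$, we get
$$
h(S'(\z'))=(\mu S')(\z)=f\big((\mu S)(\z)\big)=fh(S(\z')).
$$
Since $h$ is injective, this proves the claim.
\end{proof}

It remains to exhibit one mirror.

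\begin{prop}\label{prop:first-mirror}
There is a mirror for $x\mapsto1/x$ on $(\Theta,\theta)$.
\end{prop}

\begin{proof}
Add to $\Theta$ two vertices $g,g'$ and arrows $b\to g\to c$ and $c\to g'\to b$. Call the result $R'$. The vector $r'$ equal to $1$ on $\Theta$ and to $0$ at $g,g'$ is a kernel vector of $R'$. Put
$$
R=\mu_{g'}\mu_gR',\qquad r=\mu_{g'}\mu_gr' .
$$
Then $r_g=1$. The arrow $b\to c$ created by $\mu_g$ is removed by $\mu_{g'}$, so $\Theta\subseteq R$. No face of $\theta$ contains both $b$ and $c$. Hence all these faces are of type 0 for both mutations, and the period along $\theta$ is unchanged.

Now mutate $R'$ successively at $b,a_+,p,q,c$. The coordinates of $r'$ at $g$ and $g'$ remain $0$, and the others change as follows.
$$
\begin{array}{c|c|cccccc}
\text{mutated vertex}&\text{its in-neighbors other than }g,g'&p&q&b&c&a_+&a_-\\ \hline
&&1&1&1&1&1&1\\
b&p&1&1&0&1&1&1\\
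a_+&q&1&1&0&1&0&1\\
p&b,\ a_-&0&1&0&1&0&1\\
q&c,\ a_+&0&0&0&1&0&1\\
c&q&0&0&0&-1&0&1
\end{array}
$$
Put $\kappa=\mu_q\mu_p\mu_{a_+}\mu_b$ and $\nu=\mu_c\kappa\mu_g\mu_{g'}$. The table shows that $\nu r=e_{a_-}-e_c$. So $a_-$ and $c$ are twins of $\nu R$, the root is $r$, and $g$ is a spare vertex.

Let $\tau$ exchange $a_-$ and $c$. By the first paragraph and by restriction, it remains to compute the effect on the period of
$$
\kappa^{-1}(\mu_c\tau\mu_c)\kappa=\kappa^{-1}(\tau\mu_{a_-}\mu_c)\kappa,
$$
acting on nondegenerate potentials $S$ on $\Theta$. The quiver $\kappa\Theta$ has paths from $q$ to $p$ through $c$ and $a_+$, and paths from $p$ to $q$ through $a_-$ and $b$. Identify it with $\Theta$ by
$$
(q,p,c,a_+,a_-,b)\mapsto(p,q,b,c,a_+,a_-),
$$
and let $\theta'$ be the chain that corresponds to $\theta$. Thus $\theta'$ has coefficient $+1$ on the face through $c$ and $a_-$. If $x=S(\theta)$, then Lemma \ref{lemma:pivot} and \eqref{eq:hubs} give
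$$
(\kappa S)(\theta')=\frac1{1-x}.
$$
Under our identification, $\tau\mu_{a_-}\mu_c$ is the operation of Lemma \ref{lemma:pivot}. It therefore replaces this period with
$$
1-\frac1{1-x}=\frac1{1-x^{-1}} .
$$
Hence the period along $\theta$ after applying $\kappa^{-1}$ is $x^{-1}$.
\end{proof}

\begin{coro}\label{coro:mirrors}
For each $m\in\{1,\ x_2,\ 1-x_2,\ x_2x_3,\ x_2^{-1}\}$ there is a mirror on $\Theta^3$ for the transformation $(x_1,x_2,x_3)\mapsto(m-x_1,x_2,x_3)$.
\end{coro}

\begin{proof}
Adding two copies of $\Theta$ to the mirror of Proposition \ref{prop:first-mirror}, we get a mirror on $\Theta^3$ for $f:x_1\mapsto1/x_1$. By Theorem \ref{thm:arithmetic}, a link realizes $h:x_1\mapsto1-1/x_1$. Since $h^{-1}fh$ is $x_1\mapsto1-x_1$, Proposition \ref{prop:conjugate} settles the case $m=1$.

In the other cases, $x_1\mapsto x_1/m$ is a composition of transformations from Theorem \ref{thm:arithmetic} and their inverses. Conjugating $x_1\mapsto1-x_1$ by it gives $x_1\mapsto m(1-x_1/m)=m-x_1$.
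\end{proof}

\section{Stable sets}\label{sec:stable}

In this section $\Bbbk$ is the prime field of $K$. We write $\dim K$ for the Kronecker dimension of $K$. This is the transcendence degree of $K/\Bbbk$ in positive characteristic, and that degree plus $1$ in characteristic $0$.

\begin{defi}
Let $n\geq2$. An \emph{elementary move} changes one coordinate $x_i$ of a point $x\in(K^\times)^n$ into one of
$$
x_i\pm1,\qquad x_i\pm x_j,\qquad x_i\pm x_jx_l,\qquad x_i\pm x_j^{-1},
$$
where the indices involved are distinct. A subset $N\subseteq(K^\times)^n$ is \emph{stable} if every elementary move maps $N$ into $N$.
\end{defi}

The inverse of an elementary move is elementary, so each such move permutes any stable set.

\begin{lemma}\label{lemma:ring}
Let $n\geq4$, let $N\subseteq(K^\times)^n$ be stable, and let $x\in N$. Fix $i\neq j$, and let $I$ be the set of the other indices. Let $\mathcal O\subseteq(K^\times)^I$ be the orbit of $(x_l)_{l\in I}$ under the elementary moves with indices in $I$, and let $A$ be the subring of $K$ generated by all coordinates of all points of $\mathcal O$. Then these coordinates are units of $A$, and $x+fe_i\in N$ for every $f\in A$.
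\end{lemma}

\begin{proof}
Let $y\in\mathcal O$, and let $l,l'\in I$ be distinct. Both $y_{l'}$ and $y_{l'}+y_l^{-1}$ are coordinates of points of $\mathcal O$, so $y_l^{-1}\in A$.

The moves with indices in $I$ do not change the coordinates $i$ and $j$. So the projection $N\to K^I$ has the same fiber $L\subseteq K^2$ over all points of $\mathcal O$. Let $H$ be the additive group of those $f\in K$ for which $L+(f,0)=L=L+(0,f)$. It contains $1$.

If $h$ is a coordinate of a point of $\mathcal O$, then $L$ is invariant under the shear $(\xi,\eta)\mapsto(\xi+h\eta,\eta)$. This shear conjugates translation by $(0,f)$ into translation by $(hf,f)$. Thus $L+(hf,0)=L$ for $f\in H$, and by symmetry $L+(0,hf)=L$. We conclude that $hH\subseteq H$, and therefore $A\subseteq H$.
\end{proof}

\begin{lemma}\label{lemma:dimension}
Suppose $\dim K<\infty$. If $A$ is a subring of $K$ and $\mathfrak m$ is a non-zero maximal ideal of $A$, then $\dim A/\mathfrak m<\dim K$.
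\end{lemma}

\begin{proof}
Let $t_1,\ldots,t_s\in A$ have images in $A/\mathfrak m$ that are algebraically independent over the prime field of $A/\mathfrak m$.

Suppose first that $K$ and $A/\mathfrak m$ have the same characteristic, and take $0\neq t_0\in\mathfrak m$. Then $t_0,t_1,\ldots,t_s$ are algebraically independent. Indeed, given a non-trivial relation over the prime ring, divide it by the largest possible power of $t_0$ and reduce modulo $\mathfrak m$. This produces a non-trivial relation among the images of $t_1,\ldots,t_s$.

Otherwise $K$ has characteristic $0$ and $A/\mathfrak m$ has positive characteristic. Then $t_1,\ldots,t_s$ are algebraically independent over $\Q$, as one sees by reducing a relation with coprime integer coefficients. In both cases the inequality follows.
\end{proof}

\begin{lemma}\label{lemma:primitive}
Let $\xi$ and $\eta$ be separable algebraic over a field $F$. There exists $f\in F(\eta)$ such that $F(\xi+f)=F(\xi,\eta)$.
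\end{lemma}

\begin{proof}
If $F$ is infinite, the primitive element theorem provides such an $f$ in $F\eta$.

Let $F$ be finite. Put $L=F(\eta)$, $m=[L:F]$ and $L'=F(\xi,\eta)$. An unsuitable $f\in L$ satisfies $\xi+f\in L''$ for a maximal proper subextension $L''$ of $L'/F$. Such an $L''$ is determined by the prime $\ell=[L':L'']$. It does not contain $L$, for otherwise it would contain $\xi$ too. So $[L:L\cap L'']=\ell$, and the elements $f\in L$ with $\xi+f\in L''$ form a coset of $L\cap L''$. The number of unsuitable $f$ is thus at most $\sum_{\ell\mid m}|F|^{m/\ell}\leq\sum_{s=0}^{m-1}|F|^s<|L|$.
\end{proof}

\begin{thm}\label{thm:stable}
If $n\geq2\dim K+4$, then $(K^\times)^n$ has no non-empty stable subset.
\end{thm}

\begin{proof}
We use induction on $\dim K$. Suppose that $N$ is stable and non-empty.

First we show that every ring $A$ arising in Lemma \ref{lemma:ring} is a field. If not, it has a non-zero maximal ideal $\mathfrak m$. For $\dim K=0$ this already contradicts Lemma \ref{lemma:dimension}. In general, the coordinates of the points of $\mathcal O$ are units of $A$, so the image of $\mathcal O$ is a non-empty stable subset of $((A/\mathfrak m)^\times)^{n-2}$. By Lemma \ref{lemma:dimension} we have $n-2\geq2\dim(A/\mathfrak m)+4$, which contradicts the inductive hypothesis. Lemma \ref{lemma:ring} now gives
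\begin{equation}\label{eq:translate}
x+fe_i\in N\quad\text{whenever } x\in N,\ \ i\neq j\ \text{ and }\ f\in\Bbbk(x_l:l\neq i,j).
\end{equation}

Take $x\in N$. Since $\Bbbk$ is perfect, the generators $x_1,\ldots,x_n$ of $\Bbbk(x_1,\ldots,x_n)$ include a separating transcendence basis $(x_l)_{l\in J}$ \cite[Chapter II, \S13]{ZS}. As $|J|\leq\dim K\leq n-3$, we may renumber so that $1,2,3\notin J$. Put $F=\Bbbk(x_l:l\in J)$. By Lemma \ref{lemma:primitive} there is $f\in F(x_2)$ with $x_2\in F(x_1+f)$.

Apply \eqref{eq:translate} with $(i,j)=(1,3)$ to see that $x'=x+fe_1\in N$. Then apply it to $x'$ with $(i,j)=(2,3)$ to see that $x'-x_2e_2\in N$. The second coordinate of this point is $0$, a contradiction.
\end{proof}

\section{Nondegeneracy}\label{sec:nondegeneracy}

\begin{prop}\label{prop:quiver}
There is a constant $c_0$ with the following property. For every $n\geq4$ there is a 2-acyclic quiver $Q^{(n)}\supseteq\Theta^n$, with at most $c_0n$ vertices, such that for every field $K$ the tuples of periods $(x_1,\ldots,x_n)$ of the nondegenerate potentials on $Q^{(n)}$ over $K$ form a stable subset of $(K^\times)^n$.
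\end{prop}

\begin{proof}
Adding copies of $\Theta$ to the mirrors of Corollary \ref{coro:mirrors} and renumbering, we obtain mirrors on $\Theta^n$ for the involutions
\begin{align*}
x_i&\mapsto1-x_i,\quad x_i\mapsto1-x_j-x_i&&(|i-j|=1),\\
x_1&\mapsto m-x_1&&(m=x_2,\ x_2x_3,\ x_2^{-1}).
\end{align*}
There are fewer than $4n$ of these mirrors. Each has a bounded number of vertices outside $\Theta^n$, since it comes from one of five fixed mirrors on $\Theta^3$. Let $Q^{(n)}$ be the result of gluing them by Lemma \ref{lemma:gluing}, with $R_0=\Theta^n$.

Let $N\subseteq(K^\times)^n$ be the set of tuples of periods in the statement. Each of the listed involutions maps $N$ to itself, and hence so does the group they generate. The first line gives the moves $x_i\mapsto x_i\pm x_j$ for $|i-j|=1$, so $N$ is invariant under $\operatorname{SL}_n(\Z)$. Composing the second line with $x_1\mapsto1-x_1$ gives $x_1\mapsto x_1\pm(m-1)$. Taking $m=x_2$, we obtain $x_1\mapsto x_1\pm1$, and then $x_1\mapsto x_1\pm m$ for all three values of $m$. The remaining elementary moves are conjugates of these by signed permutation matrices in $\operatorname{SL}_n(\Z)$.
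\end{proof}

\begin{thm}\label{thm:lower-bound}
Let $S$ be a nondegenerate potential on $Q^{(n)}$ over any field. Then the subfield generated by its periods $x_1,\ldots,x_n$ has Kronecker dimension greater than $(n-4)/2$. In particular:
\begin{enumerate}
\item $Q^{(4)}$ has no nondegenerate potential over any algebraic extension of a finite field;
\item $Q^{(2d+6)}$ has no nondegenerate potential over any field of transcendence degree at most $d$ over its prime field.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K_0$ be the subfield in question. By Proposition \ref{prop:quiver}, no sequence of elementary moves applied to $(x_1,\ldots,x_n)$ produces a zero coordinate. So the orbit of this point is a non-empty stable subset of $(K_0^\times)^n$. Theorem \ref{thm:stable} gives $n<2\dim K_0+4$.
\end{proof}

Thus the obstruction is already present in the coefficients of $4n$ cycles of length $4$. No choice of the other terms of the potential can remove it, even if they are taken from a larger field.

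\begin{thm}\label{thm:classification}
For a field $K$, the following are equivalent:
\begin{enumerate}
\item every 2-acyclic quiver admits a nondegenerate potential over $K$;
\item $K$ has infinite transcendence degree over its prime field $\Bbbk$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:lower-bound} shows that (1) implies (2).

For the converse, note that mutation commutes with every extension of the ground field. Indeed, premutation is given by the same formula over both fields, and a right-equivalence that splits off the trivial part over the smaller field does so over the larger one. A potential defined over a subfield is therefore nondegenerate over the subfield if and only if it is nondegenerate over the larger field.

Let $K_1$ be an uncountable purely transcendental extension of $\Bbbk$. By \cite[Corollary 7.4]{DWZ1}, any given 2-acyclic quiver has a nondegenerate potential over $K_1$. There are only countably many cycles, so its coefficients lie in a subfield $\Bbbk(t_1,t_2,\ldots)$, with the $t_i$ algebraically independent. If (2) holds, this subfield embeds in $K$.
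\end{proof}

We now turn to species, with the terminology of \cite{LZ}. Let $d_1,\ldots,d_m$ be pairwise coprime positive integers with product $d$. Let $\mathcal W$ be the class of 2-acyclic weighted quivers whose weights are $d_1,\ldots,d_m$ together with any number of $1$'s. These weighted quivers are strongly primitive. As in \cite[Section 3]{LZ}, let $F$ be a field containing a primitive $d$th root of unity $\zeta$, and let $E/F$ be a cyclic Galois extension of degree $d$.

\begin{thm}\label{thm:species}\
\begin{enumerate}
\item The arrow spans over $E/F$ of all members of $\mathcal W$ admit nondegenerate potentials if and only if $F$ has infinite transcendence degree over its prime field $\Bbbk$.
\item There is a member of $\mathcal W$ whose arrow span over $KE/K$ has no nondegenerate potential whenever $F$ is finite and $K/F$ is a finite extension linearly disjoint from $E/F$. Hence \cite[Question 9.6]{LZ} has a negative answer.
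\end{enumerate}
\end{thm}

\begin{proof}
Give weight $1$ to the vertices of $Q^{(n)}$, and attach vertices of weights $d_1,\ldots,d_m$ in any 2-acyclic way. Restriction preserves nondegeneracy for species \cite[Corollary 11.4]{LZ}, and the restriction to the vertices of $Q^{(n)}$ is an ordinary QP over the ground field. So Theorem \ref{thm:lower-bound} gives the ``only if'' part of (1). With $n=4$, it also gives (2).

Suppose that $F$ has infinite transcendence degree. Write $E=F(v)$ with $v^d\in F$, and put $F_0=\Bbbk(\zeta,v^d)$. Let $F_1$ be an uncountable purely transcendental extension of $F_0$. The polynomial $Y^d-v^d$ remains irreducible over $F_1$, so $F_1(v)/F_1$ is cyclic of degree $d$. By \cite[Proposition 9.2]{LZ}, nondegeneracy along a given mutation sequence is ensured by the non-vanishing of a non-zero polynomial in the coefficients of the potential. The proof of \cite[Corollary 9.5]{LZ}, which uses only this fact and the uncountability of the ground field, then yields a nondegenerate potential over $F_1(v)/F_1$.

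Its coefficients lie in a purely transcendental subextension $F_0(t_1,t_2,\ldots)$, which embeds in $F$ over $F_0$. The paths, their products and the premutation formula are all defined over $F_0$. So we can change the ground field exactly as in the proof of Theorem \ref{thm:classification}.
\end{proof}

\begin{coro}\
\begin{enumerate}
\item Over $\mathbb C$, every potential on $Q^{(6)}$ is a coefficientwise limit of degenerate potentials.
\item For every $d\geq0$ there is a planar 2-acyclic quiver with no nondegenerate potential over any field of transcendence degree at most $d$. There is also such a quiver, not required to be planar, in which each vertex meets at most three arrows.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) holds because $\overline{\Q}$ is dense in $\mathbb C$. By \cite[Section 2]{FIL}, every 2-acyclic quiver is a full subquiver of an iterated mutation of a planar quiver, and also of an iterated mutation of a quiver in which each vertex meets at most three arrows. Applying this to $Q^{(2d+6)}$ gives (2).
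\end{proof}

Our quivers grow with the transcendence degree to be excluded. We have not settled whether this is necessary.

\begin{question}
Is there a single 2-acyclic quiver that has no nondegenerate potential over any field of finite transcendence degree?
\end{question}

\section{Other developments}\label{sec:other}

Previous results on the existence of nondegenerate potentials include the following.
\begin{itemize}
\item Derksen, Weyman and Zelevinsky treat one mutation sequence over any infinite field, and all sequences at once over any uncountable field \cite[Proposition 7.3 and Corollary 7.4]{DWZ1}.
\item Labardini-Fragoso and Zelevinsky treat strongly primitive species: one sequence over a large enough finite field, and all sequences over $p$-adic fields \cite[Corollaries 9.4 and 9.5]{LZ}.
\item Explicit nondegenerate potentials are known for special families. Among them are quivers of surfaces with boundary \cite{Labardini}, certain McKay quivers and quivers of helices on del Pezzo surfaces \cite{TV}, and the quiver $X_7$ over every field \cite{Ladkani}.
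\item Further classes of species are treated by L\'opez-Aguayo \cite{Lopez} and, over $\mathbb C((t))$, by Fei \cite{Fei}.
\end{itemize}
A different limitation of the existence theorem is studied by Chang and Tang \cite{CT}, who consider obstructions to choosing a nondegenerate potential with finite-dimensional Jacobian algebra. We know of no earlier quiver that lacks a nondegenerate potential over some infinite field, or over all finite fields.

Several of our tools have precedents. Lemma \ref{lemma:faces}(2) is well known; see \cite{GLS}. The quiver $\mu_p\Theta$ comes from a triangulation of the sphere with four punctures, and its period corresponds to the familiar parameter of the potentials on that surface \cite{GLS}. Abrikosov \cite{Abrikosov} describes the parameters of certain potentials by means of a two-dimensional cell complex, and our periods are invariants of the same kind. Splitting vertices and resolving crossings by mutation and deletion, as in Lemmas \ref{lemma:moves} and \ref{lemma:double}, is done for quivers without potentials by Fomin, Igusa and Lee \cite{FIL}.

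Lemma \ref{lemma:kernel} is the mutation rule for gradings of cluster algebras; see \cite{Grabowski}. Conjugates of a transposition by a mutation sequence occur as reflections in the Weyl group actions of Goncharov and Shen \cite{GS} and of Masuda, Okubo and Tsuda \cite{MOT}. The latter also determine which quivers containing a given cycle are invariant under the associated reflection. The shear argument in Lemma \ref{lemma:ring} is the usual commutator identity for elementary transformations. The steps particular to this paper are the separation of periods in Proposition \ref{prop:unzip}, the gluing of mirrors through spare vertices in Lemma \ref{lemma:gluing}, and Theorem \ref{thm:stable}.

The table below summarizes whether all 2-acyclic quivers admit nondegenerate potentials over a given field.
\begin{center}
{\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|l|c|c|}
\hline
Ground field & In \cite{DWZ1,LZ} & Here\\
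\hline
Uncountable & yes & yes\\
\hline
Countable, of infinite transcendence degree & one sequence at a time & yes\\
\hline
Infinite, of finite transcendence degree & one sequence at a time & no\\
\hline
Finite, with finite extensions allowed & one sequence at a time & no\\
\hline
\end{tabular}}
\end{center}

\begin{thebibliography}{99}

\bibitem{Abrikosov} E. Abrikosov, \emph{Quivers with potentials for cluster varieties associated to braid semigroups}, arXiv:1701.00672.

\bibitem{CT} W. Chang, Q. Tang, \emph{Obstructions to Jacobi-finiteness of quivers with potentials}, arXiv:2609.11200.

\bibitem{DWZ1} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. (N.S.) \textbf{14} (2008), 59--119.

\bibitem{DWZ2} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

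\bibitem{Fei} J. Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

\bibitem{FIL} S. Fomin, K. Igusa, K. Lee, \emph{Universal quivers}, arXiv:2003.01244.

\bibitem{GLS} C. Geiss, D. Labardini-Fragoso, J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. \textbf{290} (2016), 364--452.

\bibitem{GS} A. Goncharov, L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018), 225--348.

\bibitem{Grabowski} J. E. Grabowski, \emph{Graded cluster algebras}, J. Algebraic Combin. \textbf{42} (2015), 1111--1134.

\bibitem{Labardini} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. (3) \textbf{98} (2009), 797--839.

\bibitem{LZ} D. Labardini-Fragoso, A. Zelevinsky, \emph{Strongly primitive species with potentials I: Mutations}, arXiv:1306.3495.

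\bibitem{Ladkani} S. Ladkani, \emph{Non-degenerate potentials on the quiver $X_7$}, arXiv:2306.03818.

\bibitem{Lopez} D. L\'opez-Aguayo, \emph{A note on species realizations and nondegeneracy of potentials}, arXiv:1703.09413.

\bibitem{MOT} T. Masuda, N. Okubo, T. Tsuda, \emph{Birational Weyl group actions and $q$-Painlev\'e equations via mutation combinatorics in cluster algebras}, arXiv:2303.06704.

\bibitem{Nagao} K. Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. \textbf{162} (2013), 1313--1367.

\bibitem{Plamondon} P.-G. Plamondon, \emph{Cluster algebras via cluster categories with infinite-dimensional morphism spaces}, Compos. Math. \textbf{147} (2011), 1921--1954.

\bibitem{TV} L. de Thanhoffer de V\"olcsey, M. Van den Bergh, \emph{Some new examples of nondegenerate quiver potentials}, Int. Math. Res. Not. IMRN (2013), no. 20, 4672--4686.

\bibitem{ZS} O. Zariski, P. Samuel, \emph{Commutative Algebra}, Vol. I, Van Nostrand, Princeton, 1958.

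\end{thebibliography}

\end{document}
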